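# Nekhoroshev stability of finite-gap Benjamin–Ono tori under local perturbations that lose a derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bambusi and Gérard proved that the actions of the periodic Benjamin–Ono equation are stable for exponentially long times near $N$-gap tori, provided the perturbing vector field maps the energy space to itself. We extend this to all local perturbations $\int F(x,u)\,dx$ where $F$ is a polynomial of degree at most four in $u$ with analytic coefficients. Such perturbations lose a derivative in general. For both classes we raise the stability exponent from $1/(2N+2)$ to $1/(2N+1)$, and we remove the lower bound on the gaps.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with integrals in $x$ normalized by $\int 1=1$. Let $H^{1/2}_0$ be the energy space of real functions with zero mean. We study
$$u_t=\partial_x\big(|D|u-u^2+\epsilon\nabla P(u)\big).\tag{1}$$
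The Hamiltonian is $H_\epsilon=H_{BO}+\epsilon P$, where $H_{BO}=\int(\frac12u|D|u-\frac13u^3)$.

We use the following results of Gérard, Kappeler and Topalov [GK, GKT]. There is a real-analytic symplectic diffeomorphism $\Phi:u\mapsto(\xi_n)_{n\ge1}$ from $H^{1/2}_0$ onto $\{\sum n^2|\xi_n|^2<\infty\}$. In terms of the actions $\gamma_n=|\xi_n|^2$ and the sums $s_n=\sum_{k\ge n}\gamma_k$,
$$H_{BO}=\sum n^2\gamma_n-\sum s_n^2,\qquad M:=\tfrac12\int u^2=\sum n\gamma_n.\tag{2}$$
States with finitely many nonzero actions are smooth.

Fix $N\ge1$ and a compact set $\Gamma\subset[0,\infty)^N$. Put
$$\delta(u)=\sum_{n>N}n^2\gamma_n(u),\qquad \mathcal K=\{u:(\gamma_1,\dots,\gamma_N)\in\Gamma,\ \delta(u)=0\}.$$
The set $\mathcal K$ is a compact union of invariant tori of the unperturbed equation. We consider two classes of perturbations.

**(A)** $P$ and $\partial_x\nabla P$ are real analytic near $\mathcal K$ in $H^{1/2}_0$, with values in $\mathbb R$ and $H^{1/2}_0$ respectively.

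**(B)** $P(u)=\int F(x,u)$, where $F=\sum_{j=1}^4p_j(x)u^j$ and the $p_j$ are real analytic on $\mathbb T$.

### Previous results

Bambusi and Gérard [BG] treat class (A) with $\Gamma=[E_m,E_M]^N$ and $E_m>0$. For data close to $\mathcal K$, they show that the actions move by $O(\epsilon^{1/(2N+2)})$ during a time of order $\exp(c\,\epsilon^{-1/(2N+2)})$. They call the restriction to (A) "a strong limitation". To my knowledge their theorem has not been improved; see also the recent account in [H2, §1.3].

For perturbations that lose a derivative, the closest results are these.

- For generalized Benjamin–Ono equations, Bernier and Grébert [BeG] prove stability for polynomial times for generic small data. Huang [H2] constructs invariant tori near constant states.
- For KdV near large finite-gap tori, Kappeler and Montalto [KM] reach times $\epsilon^{-2}$ under nonresonance conditions.
- Also for KdV, Huang [H1] needs no nonresonance condition. For general perturbations he reaches times $\epsilon^{-1}$, or polynomially longer, assuming higher Sobolev bounds on the solution.

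### The result

**Theorem 1.** *Let $P$ be of class (A) or (B). There are $c,C,\mu_0>0$, depending only on $N,\Gamma,P$, with the following property. Suppose that $0<\mu\le\mu_0$, $u_0\in H^{1/2}_0$, and*
$$0<|\epsilon|\le\mu^{2N+1},\qquad(\gamma_n(u_0))_{n\le N}\in\Gamma,\qquad\delta(u_0)\le\mu^{N+1}.$$
*Then the solution of (1) with datum $u_0$ exists and satisfies*
$$\sum_{n\ge1}n^2\,|\gamma_n(u(t))-\gamma_n(u_0)|\le C\mu\qquad\text{for }|t|\le|\epsilon|^{-1}e^{c/\mu}.$$

In case (A), the solution is the mild solution in Birkhoff coordinates. In case (B), smooth data give the unique smooth solution. For other data the solution is the unique limit of smooth solutions in $C_tH^{1/2}_0$, and it solves (1) in distributions.

Three things are new.

1. **Derivative loss.** Class (B) includes the extended Benjamin–Ono equation $u_t=\partial_x(|D|u-u^2+\epsilon u^3)$ and its variable-coefficient versions. We need no smallness of the tori, no nonresonance condition and no a priori bound.
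2. **A better exponent.** Take $\mu=|\epsilon|^{1/(2N+1)}$. If $\delta(u_0)\le|\epsilon|^{(N+1)/(2N+1)}$, the drift is $O(|\epsilon|^{1/(2N+1)})$ for times $\exp(c|\epsilon|^{-1/(2N+1)})$. Both exponents improve on [BG], already in class (A).
3. **Small or closed gaps.** The set $\Gamma$ may meet the boundary of $[0,\infty)^N$.

I do not claim that the exponent is optimal, and I do not treat densities of degree five or more.

**The hypothesis on the tail.** The statement in the arXiv version of [BG] allows $\delta(u_0)\lesssim\epsilon^{1/(2N+2)}$. Its proof (§3.3) assumes instead that $\delta(u_0)\le10N^3/(qQ^{1/N})$, where $Q\simeq\epsilon^{-N/(2N+2)}$ and $q\le Q$ is a Dirichlet denominator. Uniformly over the tori, this means $\delta(u_0)\lesssim\epsilon^{1/2}$, which is the case $\mu\simeq\epsilon^{1/(2N+2)}$ of Theorem 1. Proposition 3 below, with $r$ a large multiple of $1/(qQ^{1/N})$, covers every datum handled by that proof. For other data with larger tails I claim only what Theorem 1 gives.

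### Method

We show that the flow over one period $2\pi$ is an analytic perturbation of the integrable flow in the energy space, once a spatial translation is recorded as an extra variable. This uses Tao's gauge transform [T], as in the well-posedness results [Mo, GLM].

We then construct an almost invariant directly from iterates of the period map. Periodic approximation combined with convexity is Lochak's idea [L], also used in [BG]. Estimating finite differences through a complex deformation of the map is an idea of Gelfreich and Vieiro [GV]. Treating resonant and nonresonant frequencies differently in order to improve exponents appears in finite dimensions in [BM, ZZ].

## 2. The flow over one period

Replace $\bar\xi_n$ by an independent variable $\eta_n$, so that $\gamma_n=\xi_n\eta_n$. Add a variable $\theta\in\mathbb C/2\pi\mathbb Z$ and write $z=(\xi,\eta,\theta)$. Distances are measured in the norm $(\sum n^2(|\xi_n|^2+|\eta_n|^2)+|\theta|^2)^{1/2}$. A point is *real* if $\eta=\bar\xi$ and $\theta\in\mathbb T$. Let $\mathcal U_\alpha$ be the complex $\alpha$-neighbourhood of $\mathbb K=\Phi(\mathcal K)\times\mathbb T$.

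The symplectic form is $\omega=-i\sum d\xi_n\wedge d\eta_n$. In physical space it is $\omega(a,b)=\int b\,\partial_x^{-1}a$. Define the physical state $\mathsf u(z)$ of a real point, and a closed holomorphic two-form $\Omega$, by
$$\begin{aligned}
&\text{(A):}&\mathsf u(z)&=\Phi^{-1}(\xi),&\Omega&=\omega;\\
&\text{(B):}&\mathsf u(z)&=\Phi^{-1}(\xi)(\cdot+\theta),&\Omega&=\omega+d\theta\wedge dM.
\end{aligned}$$
Since $M$ generates translations, $\Omega=\mathsf u^*\omega$ on smooth states. We never need $\Omega$ to be nondegenerate.

If $G$ is a function of the actions, extend its Hamiltonian vector field $X_G$ by $\dot\theta=0$. It preserves $M$ and $\theta$, so $\iota_{X_G}\Omega=dG$.

We say that a holomorphic family of maps $f_\lambda$ has **generator** $K_\lambda$ if the pullback of $\Omega$ by $(z,\lambda)\mapsto f_\lambda(z)$ equals $\Omega+d\lambda\wedge dK$. In particular, each $f_\lambda$ then preserves $\Omega$. The flow $e^{\lambda X_G}$ has generator $G$. If $f_\lambda$ and $g_\lambda$ have generators $K^f$ and $K^g$, then $f_\lambda\circ g_\lambda$ has generator $K^g+K^f\circ g_\lambda$.

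**Proposition 2.** *There are $\alpha,\epsilon_0>0$ and maps $\varphi^t_\epsilon$, $|t|\le2\pi$, holomorphic in $(z,\epsilon)\in\mathcal U_\alpha\times\{|\epsilon|<\epsilon_0\}$ and uniformly bounded, with these properties.*

1. *For real $(z,\epsilon)$, the point $\varphi^t_\epsilon(z)$ is real and $\mathsf u(\varphi^t_\epsilon z)$ is the solution of (1) with datum $\mathsf u(z)$. Along it $H_\epsilon$ is conserved and $P$ is uniformly bounded.*
2. *$\varphi_0^t$ is the flow of $H_{BO}$ with $\theta$ fixed, and $\varphi^t_\epsilon=\varphi^t_0+O(\epsilon)$.*
3. *The family $\epsilon\mapsto\varphi^t_\epsilon$ has a bounded holomorphic generator. For real arguments it equals $\int_0^tP(\mathsf u(\varphi^{t'}_\epsilon z))\,dt'$.*

*Proof in case (A).* In Birkhoff coordinates the equation is semilinear. Its linear part, generated by $H_2=\sum n^2\gamma_n$, gives a unitary group. By compactness, the vector field of $H_\epsilon-H_2$ is bounded and holomorphic on a complex neighbourhood of $\mathbb K$. Since $\mathbb K$ is invariant for $\epsilon=0$, Picard iteration and Gronwall's inequality give the maps and property 2.

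Along a solution, the time derivatives of $H_2$ and $H_\epsilon-H_2$ are $\pm\omega(X_{H_2},X_{H_\epsilon-H_2})$. This pairing converges because the second field lies in the energy space. Hence $H_\epsilon$ is conserved.

After conjugation by the unitary group, the equation is a time-dependent Hamiltonian ODE. For two variations $\delta_1,\delta_2$ of the datum and of $\epsilon$, symmetry of the Hessian gives
$$\frac d{dt}\omega(\delta_1u,\delta_2u)=\delta_1\epsilon\;dP(\delta_2u)-\delta_2\epsilon\;dP(\delta_1u).\tag{3}$$
Integrating in time gives property 3. ∎

Case (B) is proved in §§5–6. Sections 3–4 use the equation only through Proposition 2. We treat positive times; for negative times replace $2\pi$ by $-2\pi$.

## 3. Stability near a periodic torus

Write $\Psi_\epsilon=\varphi_\epsilon^{2\pi}$, and let $h_\epsilon$ be its generator. Let $z^>$ denote the modes $n>N$ of $z$.

For $\phi\in\mathbb C^N$, put $R_\phi=\exp\sum_{j\le N}\phi_jX_{s_j}$. This map multiplies $\xi_n$ by $e^{i(\phi_1+\dots+\phi_{\min(n,N)})}$ and $\eta_n$ by the inverse factor. For real $\phi$ it is an isometry preserving $\mathbb K$.

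Expand $h_0=\sum_{k\in\mathbb Z^N}b_k$, where $b_k\circ R_\phi=e^{ik\cdot\phi}b_k$. Shifting the contour in $\phi$ and applying Cauchy's estimate gives $a>0$ such that
$$(1+|k|)(|b_k|+\|db_k\|)\le Ce^{-a|k|}\quad\text{on }\mathcal U_{\alpha/4},\qquad |k|=\textstyle\sum|k_j|.\tag{4}$$

Let $q\ge1$ be an integer, $x^*\in q^{-1}\mathbb Z^N$ and $r>0$. Put $s_j^*=x_j^*/2$ for $j\le N$, and $s_j^*=0$ for $j>N$. With $\|\cdot\|_{\mathbb Z}$ the distance to $\mathbb Z$, define
$$\mathcal D(z)=\sum_{j\le N}|s_j-s_j^*|+\|z^>\|^2,\qquad B=\sum_{k\ne0}e^{-a|k|}\min\Big(\frac1r,\frac1{\|k\cdot x^*\|_{\mathbb Z}}\Big).$$

**Proposition 3.** *There are $\kappa,c,C>0$, depending only on $N,\Gamma,P$, such that the following holds. Assume*
$$qr\le\kappa,\qquad|\epsilon|B\le\kappa r,\qquad0<|\epsilon|\le\kappa r^{3/2}.\tag{5}$$
*Let $z^0$ be real, with $(\gamma_n(z^0))_{n\le N}\in\Gamma$ and $\mathcal D(z^0)\le\kappa r$. Then the solution with datum $\mathsf u(z^0)$ exists and satisfies $\sum n^2|\gamma_n(t)-\gamma_n(0)|\le Cr$ for $|t|\le c\,r^2|\epsilon|^{-1}e^{c/(qr)}$.*

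In the proof, the constants $C$ and $O(\cdot)$ are independent of $\kappa$, which is chosen last. Set
$$W=\sum_{n\ge1}(s_n-s_n^*)^2,\qquad\mathcal E=\epsilon b_0-2\pi W,\qquad\beta=|\epsilon|(rB+\sqrt r).$$
Then $\beta\le2\kappa r^2$ and $\beta\le C|\epsilon|$. Also $B\ge e^{-a}$.

Let $\mathcal V$ be the set of real $z$ with $\mathcal D(z)\le r$. Each $z\in\mathcal V$ is within $C\sqrt r$ of a point $z'\in\mathbb K$ having the same first $N$ actions as $z^0$. On real points $h_0$ is a function of $\mathsf u(z)$ alone, and $b_0(z')$ is the mean of that function over the torus with those actions. Thus $b_0(z')$ is independent of $z'$, and
$$b_0(z)=b_0(z^0)+O(\sqrt r)\qquad(z\in\mathcal V).\tag{6}$$

### 3.1 Deforming the period map

Put $R_*=R_{-2\pi x^*}$, so that $R_*^q=\mathrm{id}$. The flow of $\sum n^2\gamma_n$ is $2\pi$-periodic, so (2) gives $\Psi_0=e^{-2\pi X_W}R_*$. The flow $e^{tX_W}$ preserves the actions and multiplies $\xi_n$ by $\exp(2it\sum_{j\le n}(s_j-s_j^*))$. The sum in this exponent has modulus at most $\mathcal D(z)$.

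For complex $|\lambda|\le8$, define
$$g_\lambda=e^{2\pi(1-\lambda)X_W}\circ\Psi_{\lambda\epsilon}.$$
Then $g_0=R_*$ and $g_1=\Psi_\epsilon$. The generator of $g_\lambda$ is $\chi_\lambda=\epsilon h_{\lambda\epsilon}-2\pi W\circ g_\lambda$.

Evaluate the generator identity for $\Psi_\epsilon$ on the pair $(\partial_\epsilon,X_{s_j})$ at $\epsilon=0$. Since $\Psi_0$ commutes with $R_\phi$, this gives $\partial_\epsilon(s_j\circ\Psi_\epsilon)|_{\epsilon=0}=-X_{s_j}h_0$. Hence
$$s_j\circ g_\lambda=s_j-i\lambda\epsilon\sum_{k\neq0}k_jb_k+O(\epsilon^2),\qquad j\le N.\tag{7}$$

**Lemma 4.** *There is $c_0>0$ such that the following holds for all small $\kappa$. Let $z_0\in\mathcal V$ and $z_{p+1}=g_{\lambda_p}(z_p)$, where $|\lambda_p|\le8$ and the sequence $\lambda_p$ changes value at most once. For $l\le c_0/r$,*
$$z_l\in\mathcal U_{\alpha/8},\qquad W(z_l)=W(z_0)+O(\beta).$$
*For $l+q\le c_0/r$,*
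$$\sum_{p=l}^{l+q-1}\chi_{\lambda_p}(z_p)=q\,\mathcal E(z_0)+O(q\beta).\tag{8}$$

*Proof.* We show by induction that $z_l\in\mathcal U_{\alpha/8}$ and $\mathcal D(z_l)\le6r$. Assume this for all indices $p<l$. Then
$$z_{p+1}=e^{-2\pi\lambda_pX_W}R_*z_p+O(\epsilon)=R_*z_p+O(r).\tag{9}$$
It follows that
$$\operatorname{dist}(z_l,\mathbb K)\le C\sqrt r+Cc_0,\qquad\|z_l^>\|\le(1+Cr)^l(\sqrt r+Cl|\epsilon|).$$
Fix $c_0$ small. By (5), for small $\kappa$ these bounds give $z_l\in\mathcal U_{\alpha/8}$ and $\|z_l^>\|\le2\sqrt r$.

By (4) and (9),
$$b_k(z_{p+1})-b_k(z_p)=(e^{-2\pi ik\cdot x^*}-1)\,b_k(z_p)+O\big(re^{-a|k|}/|k|\big),\qquad k\ne0.\tag{10}$$
Sum this over an interval $I\subset[0,l)$. The left side telescopes. Together with the trivial bound from (4), this yields
$$\sum_{k\ne0}|k|\Big|\sum_{p\in I}b_k(z_p)\Big|\le CB.$$
Apply this in (7) on the at most two intervals where $\lambda_p$ is constant. Since $l\epsilon^2\le|\epsilon|\le C|\epsilon|B$, we obtain
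$$|s_j(z_l)-s_j(z_0)|\le C|\epsilon|B\le C\kappa r\qquad(j\le N).$$
Thus $\mathcal D(z_l)\le r+C\kappa r+4r\le6r$, which closes the induction.

The terms $n\le N$ of $W$ therefore change by $O(r|\epsilon|B)$. The remaining terms form a bounded quartic form in $z^>$ that depends only on the actions. By (9), they change by $O(|\epsilon|r^{3/2})$ per step, and so by $O(|\epsilon|\sqrt r)$ in total. This proves the estimate on $W$.

For (8), note that (9) and $R_*^q=\mathrm{id}$ give $z_{l+q}=z_l+O(qr)$. Summing (10) over these $q$ steps, and again using the trivial bound, gives
$$\sum_{k\ne0}\Big|\sum_{p=l}^{l+q-1}b_k(z_p)\Big|\le CqrB.$$
Next, (9), (5) and the bound on $z_p^>$ give $z_{p+1}=R_{\phi_p}z_p+O(r^{3/2})$, with $\phi_p=-2\pi x^*+O(r)$ complex. By analytic continuation, $b_0(R_{\phi_p}z_p)=b_0(z_p)$. Hence $b_0(z_p)=b_0(z_0)+O(\sqrt r)$. Finally, $\epsilon h_{\lambda\epsilon}=\epsilon h_0+O(\epsilon^2)$ and $\epsilon^2\le\beta$. These estimates and the one on $W$ prove (8). ∎

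### 3.2 The almost invariant

Let $f_\lambda=g_\lambda^q$, so that $f_0=\mathrm{id}$. Its generator is $K_\lambda=\sum_{p<q}\chi_\lambda\circ g_\lambda^p$. Put $\Delta_\lambda G=G\circ f_\lambda-G$ and $m=\lfloor c_0/(qr)\rfloor-2$, which is positive for small $\kappa$. Define
$$J_\lambda=\int_0^\lambda\sum_{p=0}^m\frac{(-1)^p}{p+1}\,\Delta_\nu^pK_\nu\,d\nu .$$

**Lemma 5.** *For $z\in\mathcal V$,*
$$J_1(z)=q\,\mathcal E(z)+O(q\beta),\qquad|J_1(f_1z)-J_1(z)|\le C4^{-m}q\beta.$$

*Proof.* We first show that
$$J_\lambda(f_\lambda z)-J_\lambda(z)=O(\lambda^{m+1})\quad\text{as }\lambda\to0.\tag{11}$$
Work with formal series in $\lambda$ whose coefficients are holomorphic near $z$. There is a formal vector field $Z=\sum_{p\ge1}\lambda^pZ_p$ whose time-one flow is $f_\lambda$. Indeed, the coefficient of $\lambda^p$ in that flow is $Z_p$ plus an expression in $Z_1,\dots,Z_{p-1}$. Thus $f_\lambda^*=e^{\mathcal L_Z}$, where $\mathcal L$ is the Lie derivative.

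Let $Y=(df_\lambda)^{-1}\partial_\lambda f_\lambda$. The generator identity gives $\iota_Y\Omega=dK_\lambda$. Variation of constants gives $Y=\int_0^1e^{t\mathcal L_Z}\partial_\lambda Z\,dt$. Inverting this series,
$$\partial_\lambda Z=\sum_{p\ge0}\frac{(-1)^p}{p+1}(f_\lambda^*-1)^pY.$$
Contract with $\Omega$, use $f_\lambda^*\Omega=\Omega$, and integrate in $\lambda$. We obtain $\iota_Z\Omega=dJ^\infty$, where $J^\infty$ is defined like $J$ with $m=\infty$. Therefore $ZJ^\infty=\Omega(Z,Z)=0$, and $J^\infty\circ f_\lambda=J^\infty$. Since $\Delta_\nu^pK_\nu=O(\nu^p)$, truncation gives (11).

Now let $|\lambda|,|\nu|\le8$, and let $y$ be $z$ or $f_\lambda z$. Since $(m+2)q\le c_0/r$, Lemma 4 applies to every orbit that occurs in $J_\lambda(y)$. So all the expressions are holomorphic in $\lambda$ and $\nu$, and (8) gives
$$K_\nu(y)=q\,\mathcal E(z)+O(q\beta),\qquad|\Delta_\nu^pK_\nu(y)|\le C2^pq\beta\quad(1\le p\le m).$$
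For $y=z$ and $|\nu|\le1$, Schwarz's lemma improves the last bound to $C4^{-p}q\beta$. This proves the first assertion.

The same bounds show that the left side of (11) is at most $C2^mq\beta$ for $|\lambda|\le8$. Schwarz's lemma and (11) give the second assertion. ∎

### 3.3 Proof of Proposition 3

Put $z^j=\Psi_\epsilon^{qj}(z^0)$. Suppose that $z^0,\dots,z^j\in\mathcal V$ and $j\le4^m\kappa r^2/\beta$. By Lemma 5,
$$|\mathcal E(z^j)-\mathcal E(z^0)|\le C\beta(1+j4^{-m})\le C\kappa r^2.$$
Now use (6), the bound $W(z^0)\le\mathcal D(z^0)^2$, and Lemma 4. They give $W(z)\le C\kappa r^2$ at each point $z=\Psi_\epsilon^l(z^j)$, $0\le l\le q$. These points are real, so
$$\|s(z)-s(z^0)\|_{\ell^2}\le C\sqrt\kappa\,r.$$

By (2),
$$\tfrac12\|z^>\|^2=H_{BO}+\sum_{n\ge1}s_n^2-\sum_{n\le N}n^2(s_n-s_{n+1}).$$
Between $z^0$ and $z$, the first term on the right changes by $O(\epsilon)$, by energy conservation. The other terms change by $O(\sqrt\kappa\,r)$. Hence $\mathcal D(z)\le C\sqrt\kappa\,r$, which is at most $r$ once $\kappa$ is fixed small. In particular $z^{j+1}\in\mathcal V$.

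By induction, $\Psi_\epsilon^l(z^0)\in\mathcal V$ for all $l\le4^m\kappa r^2/\beta$. Between consecutive multiples of $2\pi$, the actions move by $O(\epsilon)$ in the weighted norm, by Proposition 2. Since $\beta\le C|\epsilon|$, the proposition follows. ∎

## 4. Proof of Theorem 1

The gain in the exponent comes from choosing $x^*$ so that $B$ is controlled as well as $q$.

**Lemma 6.** *For $x\in\mathbb R^N$ and $Q>1$, there are an integer $1\le q\le Q^N$ and a point $x^*\in q^{-1}\mathbb Z^N$ such that*
$$|x-x^*|_\infty\le\frac2{qQ},\qquad\sum_{k\ne0}e^{-a|k|}\min\big(qQ,\|k\cdot x^*\|_{\mathbb Z}^{-1}\big)\le\frac{CQ^{2N}}q.$$

*Proof.* We use Dirichlet's theorem: given $d$ real numbers $x_j$ and $Q>1$, there is $1\le q\le Q^d$ with $\|qx_j\|_{\mathbb Z}\le1/Q$ for all $j$.

*Case 1: some $k$ with $0<|k|\le Q^{1/(2N)}$ satisfies $\|k\cdot x\|_{\mathbb Z}\le(|k|Q)^{-N}$.* We may assume $k_N\ne0$. Choose $q'\le(|k|Q)^{N-1}$ with $\|q'x_j\|_{\mathbb Z}\le1/(|k|Q)$ for $j<N$; if $N=1$, take $q'=1$. Put $q=|k_N|q'$. Then $\|qx_j\|_{\mathbb Z}\le1/Q$ for $j<N$, and
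$$\|qx_N\|_{\mathbb Z}\le q'\|k\cdot x\|_{\mathbb Z}+\sum_{j<N}|k_j|\,\|q'x_j\|_{\mathbb Z}\le2/Q.$$
Moreover $q\le|k|^NQ^{N-1}\le Q^{N-1/2}$. The sum is therefore at most $CqQ\le CQ^{2N}/q$.

*Case 2: there is no such $k$.* Choose $q\le Q^N$ and $x^*$ with $|x-x^*|_\infty\le1/(qQ)$. For $0<|k|\le Q^{1/(2N)}$,
$$(|k|Q)^{-N}<\|k\cdot x^*\|_{\mathbb Z}+|k|/(qQ),$$
so the minimum in the sum is at most $2|k|^{N+1}Q^N$. For larger $|k|$ it is at most $Q^{N+1}\le|k|^{2N}Q^N$. The sum is thus at most $CQ^N\le CQ^{2N}/q$. ∎

To prove Theorem 1, apply the lemma with $Q=1/\mu$ and $x_j=2s_j(u_0)$. Let $z^0$ be the real point with $\xi=\Phi(u_0)$ and $\theta=0$. Put $r=A\mu/q$, where $A\ge1$. Then $r\ge A\mu^{N+1}$. Since $2N+1\ge\frac32(N+1)$, we have
$$\mathcal D(z^0)\le\frac{N+2}A\,r,\qquad|\epsilon|B\le\frac CA\,r,\qquad|\epsilon|\le(r/A)^{3/2},\qquad qr=A\mu.$$
Choose $A$ large and then $\mu_0$ small, so that Proposition 3 applies. It bounds the drift by $CA\mu$ for $|t|\le c\mu^{2N+2}|\epsilon|^{-1}e^{c/(A\mu)}$. Decreasing $c$ and $\mu_0$ absorbs the prefactor. ∎

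It remains to prove Proposition 2 in case (B).

## 5. Multilinear estimates

We work with complex functions of $(t,x)\in\mathbb T^2$, with frequencies $\zeta=(\tau,n)\in\mathbb Z^2$. Write $\langle n\rangle=1+|n|$ and
$$\sigma=\tau-n|n|,\qquad\rho=\langle n\rangle+|\tau|^{1/2},\qquad\mathfrak m=1+|\sigma|/\rho.$$
A subscript $j$ means evaluation at $\zeta_j$. The weight $\rho$ is even and subadditive. Separating the regions $|\sigma|\le\langle n\rangle^2$ and $|\sigma|>\langle n\rangle^2$ gives
$$\rho\simeq\langle n\rangle+|\sigma|^{1/2},\qquad\mathfrak m\lesssim\langle\sigma\rangle^{1/2}\lesssim\rho\lesssim\langle n\rangle\mathfrak m.\tag{12}$$
We also have
$$\mathfrak m(\zeta_1+\zeta_2)\lesssim\mathfrak m_1+\rho_2.\tag{13}$$
If $\rho_2\ge\rho_1/2$, this follows from (12). Otherwise $\rho\simeq\rho_1$ and $|\sigma-\sigma_1|\lesssim\rho_1\rho_2$, which again gives (13).

Let $\Lambda(n_1,n_2)=n|n|-n_1|n_1|-n_2|n_2|$, where $n=n_1+n_2$. Its modulus is twice the product of the two smallest of $|n|,|n_1|,|n_2|$. Hence
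$$\max(|n|,|n_1|,|n_2|)\min(|n|,|n_1|,|n_2|)\le|\Lambda|\le2|n|\min(|n_1|,|n_2|).\tag{14}$$

For a sequence $f$ on $\mathbb Z^2$, let $\|f\|_p$ be its $\ell^p$ norm and $\|f\|_{2,1}$ its $\ell^2_n\ell^1_\tau$ norm. Let $\|f\|_{(4)}$ be the $L^4(\mathbb T^2)$ norm of the function with Fourier coefficients $|f|$. Then
$$\|f\|_{(4)}\lesssim\|\langle\sigma\rangle^{3/8}f\|_2,\qquad\|f\|_{(4)}\lesssim\|\langle n\rangle^{1/4}\rho^{1/2}f\|_2.\tag{15}$$
The first bound is Bourgain's $L^4$ estimate [Bo], applied separately to $n\ge0$ and $n<0$. The second is the embedding $H^{1/4}\subset L^4$ in each variable.

Define four Banach spaces by
$$\begin{aligned}
\|a\|_X&=\|\langle n\rangle^{1/2}\langle\sigma\rangle^{9/16}\hat a\|_2,\qquad\|a\|_Y=\|\langle n\rangle^{1/2}\langle\sigma\rangle^{-3/8}\hat a\|_2,\\
\|a\|_S&=\|\langle n\rangle^{1/2}\hat a\|_{2,1}+\|\rho^{1/2}\hat a\|_{(4)}+\|\rho^{1/2}\mathfrak m^{5/8}\hat a\|_2,\\
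\|E\|_{\mathcal A}&=\|\langle n\rangle^{1/2}\hat E\|_1+\|\langle n\rangle^{1/4}\rho^{9/8}\hat E\|_2.
\end{aligned}$$
They will contain, respectively, the gauged solution, the nonlinearity, the solution and the gauge factors. All four norms are monotone in the moduli of the Fourier coefficients. In proofs we may therefore take these coefficients to be nonnegative.

**Lemma 7.** *The following inclusions and multilinear maps are bounded.*

- (a) $X\subset S\subset C_tH^{1/2}_x$.
- (b) $\mathcal A\cdot\mathcal A\subset\mathcal A$ *and* $\mathcal A\cdot S\subset S$. *In particular* $\mathcal A\subset S$.
- (c) $\langle D\rangle^{-1}(S\cdot S)\subset\mathcal A$.
- (d) *A $k$-linear Fourier multiplier with bounded symbol maps $S^k$ to $Y$.*
- (e) *A four-linear Fourier multiplier whose symbol is $O(\operatorname{median}(\langle n_1\rangle,\langle n_2\rangle,\langle n_3\rangle))$ maps $S^3\times\mathcal A$ to $Y$.*

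*Proof.* **(a)** The first part of the $S$ norm controls the $C_tH^{1/2}_x$ norm. It is controlled by the $X$ norm because $9/16>1/2$. For the second part, use the first bound of (15) where $|\sigma|\le\langle n\rangle^2$. Elsewhere $\rho\simeq\langle\sigma\rangle^{1/2}$, and the second bound of (15) applies. For the third part, (12) gives $\rho^{1/2}\mathfrak m^{5/8}\lesssim\langle n\rangle^{1/2}\langle\sigma\rangle^{1/4+5/16}$.

**(b)** The algebra property follows from $\langle n\rangle\le\langle n_1\rangle\langle n_2\rangle$, from $\rho\le\rho_1+\rho_2$, and from Young's inequality.

Now let $a\in S$ have frequency $\zeta_1$ and let $E\in\mathcal A$ have frequency $\zeta_2$. By (15) and Cauchy–Schwarz,
$$\|\rho^{5/8}\hat E\|_{(4)}\lesssim\|E\|_{\mathcal A},\qquad\|\langle n\rangle^{-1/8}\hat a\|_1\lesssim\|a\|_S.\tag{16}$$
Young's inequality bounds the first part of $\|aE\|_S$. For the other two parts we split the convolution.

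Suppose $\rho_2\le\rho_1$. Then $\rho^{1/2}\lesssim\rho_1^{1/2}$, and the second part is estimated by $L^4\cdot L^\infty$. By (13), the third weight is $\lesssim\rho_1^{1/2}\mathfrak m_1^{5/8}+\rho_1^{1/2}\rho_2^{5/8}$. These two terms are estimated by $L^2\cdot L^\infty$ and $L^4\cdot L^4$.

Suppose $\rho_2>\rho_1$. Then $\rho^{1/2}\lesssim\langle n_1\rangle^{-1/8}\rho_2^{5/8}$, and (16) bounds the second part. The third weight is $\lesssim\rho_2^{9/8}$. Use $\ell^1*\ell^2\subset\ell^2$ in $\tau$, and $H^{1/2}\cdot H^{1/4}\subset L^2$ in $x$.

**(c)** Since $H^{1/2}\cdot H^{1/2}\subset H^{1/4}$,
$$\|\langle n\rangle^{-1/2}\widehat{ab}\|_1\lesssim\|\langle n\rangle^{1/4}\widehat{ab}\|_{2,1}\lesssim\|a\|_S\|b\|_S.$$
For the other part of the norm, we have $\sigma=\sigma_1+\sigma_2-\Lambda$. So (12) and (14) give
$$\langle n\rangle^{-3/4}\rho^{9/8}\lesssim\langle n_1\rangle^{1/2}\langle n_2\rangle^{1/2}+\langle n\rangle^{-3/4}\big(|\sigma_1|^{9/16}+|\sigma_2|^{9/16}\big).$$
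The first term is estimated by $L^4\cdot L^4$. Next, $|\sigma_1|\le\rho_1\mathfrak m_1$ and $\rho_1\lesssim\langle n\rangle\langle n_2\rangle\mathfrak m_1$. Hence
$$\langle n\rangle^{-3/4}|\sigma_1|^{9/16}\lesssim\langle n\rangle^{-11/16}\,\rho_1^{1/2}\mathfrak m_1^{5/8}\,\langle n_2\rangle^{1/16}.$$
Use $\ell^2*\ell^1\subset\ell^2$ in $\tau$, then $\ell^2*\ell^2\subset\ell^\infty$ in $n$, and finally $\langle n\rangle^{-11/16}\in\ell^2$. The term with $\sigma_2$ is symmetric.

**(d)** We have $\langle n\rangle^{1/2}\le\sum_j\langle n_j\rangle^{1/2}$. Put the factor carrying this weight in $L^4$. The other factors lie in $C_tH^{1/2}_x$, hence in every $L^p$ with $p<\infty$. The output is therefore in $L^2_tH^{1/2}_x\subset Y$.

**(e)** The median is at most the sum of the three pairwise minima. By symmetry, it suffices to treat the symbol $\langle n_2\rangle$ on the region $|n_2|\le|n_1|$. By (b), we can then absorb the $\mathcal A$ factor into the third factor. By duality we must bound
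$$\sum_{\zeta_0=\zeta_1+\zeta_2+\zeta_3}\langle n_0\rangle^{1/2}\langle n_2\rangle\,f(\zeta_0)\hat a(\zeta_1)\hat b(\zeta_2)\hat c(\zeta_3),\qquad\|\langle\sigma\rangle^{3/8}f\|_2=1.$$
Put $\ell=\min(\langle n_0\rangle,\langle n_2\rangle)$. Since $\langle n_0\rangle\le2\langle n_1\rangle+\langle n_3\rangle$, we have $\langle n_0\rangle\langle n_2\rangle/\langle n_1\rangle\le2\ell+\langle n_3\rangle$. The weight in the sum is thus at most
$$\langle n_1\rangle^{1/2}\langle n_2\rangle^{1/2}(2\ell+\langle n_3\rangle)^{1/2}.$$
Where $\ell\le48\rho_3$, this is $\lesssim(\rho_1\rho_2\rho_3)^{1/2}$, and we put all four factors in $L^4$.

Suppose $\ell>48\rho_3$, and write $n'=n_1+n_2=n_0-n_3$. Then $|n'|,|n_1|,|n_2|\ge\ell/2$. So (14) gives $|\Lambda(n_1,n_2)|\ge\langle n_1\rangle\ell/4$. On the other hand,
$$|\sigma_0-\sigma_1-\sigma_2+\Lambda|\le|\tau_3|+\big|n_0|n_0|-n'|n'|\big|\le6\langle n_1\rangle\rho_3\le\langle n_1\rangle\ell/8.$$
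Hence $|\sigma_j|\gtrsim\langle n_1\rangle\ell$ for some $j\in\{0,1,2\}$. Since $\rho_j\lesssim\langle n_1\rangle+|\sigma_j|^{1/2}$, it follows that $\mathfrak m_j\gtrsim\ell\ge\langle n_3\rangle$. The weight is therefore
$$\lesssim\rho_1^{1/2}\rho_2^{1/2}\,\mathfrak m_j^{5/8}\,\langle n_3\rangle^{-1/8}.$$
Put factor $j$ in $L^2$; for $j=0$ this uses $\mathfrak m^{5/8}\lesssim\langle\sigma\rangle^{3/8}$. Put the other two of the factors $0,1,2$ in $L^4$. Put the last factor in $L^\infty$, using (16). ∎

## 6. Proof of Proposition 2 in case (B)

Let $L=\partial_t-\partial_x|D|$. Let $\Pi_\pm$ be the projections onto $\pm n\ge1$, and write $a_\pm=\Pi_\pm a$. The operator $\partial_x^{-1}$ annihilates constants.

### Step 1. A moving frame

Fix a point $(U(0),\theta_*)\in\mathcal K\times\mathbb T$, and let $U$ be the smooth Benjamin–Ono solution with datum $U(0)$. Modify $U$ for $|t|>1$ so that it is smooth and $2\pi$-periodic in time.

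We seek $u(t,x)=(U+v)(t,x+\theta(t))$, with $\theta=\theta_*+\vartheta$. Below, derivatives of $F$ are evaluated at $(x-\theta,U+v)$. For $|t|\le1$, equation (1) follows from the system
$$Lv=-Vv_x+\mathcal R,\qquad\dot\vartheta=\Theta,\tag{17}$$
where
$$\Theta=\epsilon\int F_{uu},\qquad V=2(U+v)-\epsilon F_{uu}+\Theta,\qquad\mathcal R=(2U-V)U_x+\epsilon F_{xu}.$$
The choice of $\Theta$ gives $V$ zero mean. Put $G=\frac12\partial_x^{-1}V$. Since $F$ has degree at most four,
$$V=\Theta+a_0+a_1v+a_2v^2,$$
where the $a_j$ are polynomials in $\epsilon$, $U$ and the $p_k(x-\theta)$.

Regard $(v,\vartheta,\epsilon)$ as a small element of $S\times H^{9/16}(\mathbb T_t)\times\mathbb C$. For functions of $t$ alone, the $\mathcal A$ norm is equivalent to the $H^{9/16}$ norm. Analyticity gives $\|p_k^{(l)}\|_{\mathcal A}\le C^{l+1}l!$. So the Taylor series of $p_k(x-\theta_*-\vartheta)$ in $\vartheta$ converges in the algebra $\mathcal A$, and the same holds for each derivative of $p_k$.

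Thus the $a_j$ and their $x$-derivatives are holomorphic functions of $(\vartheta,\epsilon)$ with values in $\mathcal A$. By Lemma 7(b,c), the functions $\Theta$, $G$, $G_\pm$ and their exponentials are holomorphic in $(v,\vartheta,\epsilon)$, also with values in $\mathcal A$.

### Step 2. The gauge and its inverse

Define
$$w=\Pi_+(e^{-iG}v_+)+\vartheta+\Pi_-(e^{iG}v_-).\tag{18}$$
Multiplication by $e^{\pm iG_+}$ preserves the range of $\Pi_+$, and $\Pi_+e^{\pm iG_-}(1-\Pi_+)=0$. The same holds with $+$ and $-$ exchanged. Hence (18) is equivalent to
$$\vartheta=\int w,\qquad v=e^{iG_+}\Pi_+(e^{iG_-}w_+)+e^{-iG_-}\Pi_-(e^{-iG_+}w_-).\tag{19}$$
The right side of the second equation depends on $v$ through $G$, but it vanishes identically when $w=0$. By Lemma 7 and the implicit function theorem, (19) determines a small $v\in S$ holomorphically from small $(w,\epsilon)\in X\times\mathbb C$.

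The same argument works at a fixed time, with $H^{1/2}$ and $H^1$ in place of $S$ and $\mathcal A$. So (18) defines a biholomorphism $\mathcal G_t:(v,\vartheta)\mapsto w$ between neighbourhoods of zero in the $H^{1/2}$ topology. It depends smoothly on $t$ and holomorphically on small $\epsilon$, and the neighbourhoods have uniform size.

### Step 3. The gauged equation

For $v$ smooth in $x$, differentiate (18) in time, substituting (17) for $v_t$ and $\dot\vartheta$. On positive frequencies $L=\partial_t+i\partial_x^2$. Also $2G_x=V$ and $-iG_t+G_{xx}=\partial_xV_--iLG$. With $E=e^{-iG}$, we obtain
$$Lw_+=\Pi_+\Big\{E\big([V,\Pi_+]v_x+\Pi_+\mathcal R\big)+Ev_+\big(\partial_xV_--iLG-\tfrac i4V^2\big)\Big\}.\tag{20}$$
The equation for $w_-$ is obtained by replacing $i$ by $-i$ and exchanging $\Pi_+$ and $\Pi_-$. The zero mode satisfies $L\vartheta=\Theta$.

To compute $LG$, put $\mathcal B(a,b)=\partial_x^{-1}(L(ab)-aLb-bLa)$. This is a bilinear multiplier in $x$ with symbol $-\Lambda(n_1,n_2)/(n_1+n_2)$, taken to be zero when $n_1+n_2=0$. By (14), the symbol has modulus at most $2\min(|n_1|,|n_2|)$. We have
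$$\begin{aligned}2LG={}&\mathcal B(a_1,v)+\mathcal B(a_2,v^2)+\partial_x^{-1}\big(a_2\,\partial_x\mathcal B(v,v)\big)\\&+\partial_x^{-1}\big(La_0+vLa_1+v^2La_2+(a_1+2a_2v)(\mathcal R-Vv_x)\big).\end{aligned}\tag{21}$$
In $La_j$, the derivative $\dot\vartheta$ is replaced by $\Theta$, so $La_j\in\mathcal A$.

Substituting (21) into (20), and expressing $(v,\vartheta)$ through $w$, gives an equation $Lw=\mathcal N(w,\epsilon)$.

**Claim.** *$\mathcal N$ is holomorphic from a neighbourhood of zero in $X\times\mathbb C$ to $Y$.*

It suffices to write each term as a bounded multilinear map of the holomorphic arguments from Steps 1–2. Note that $V$ is a sum of products $ab$ with $a,b\in S$. Note also that $\min(|n_1+n_2|,|n_3|)$ is at most twice the median of $|n_1|,|n_2|,|n_3|$.

- **The term $E[ab,\Pi_+]v_x$.** The symbol vanishes unless $|n_v|\le|n_a+n_b|$, and its modulus is at most $|n_v|$. Lemma 7(e) applies.
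- **The term $\Pi_+(c\,\partial_x(ab)_-)$, with $c=Ev_+\in S$.** The symbol vanishes unless $|n_a+n_b|\le|n_c|$, and its modulus is at most $|n_a+n_b|$. Lemma 7(e) applies, with fourth factor $1$.
- **The term $c\,\partial_x^{-1}(a_2\partial_x\mathcal B(v,v))$, with the same $c$.** Let $n_1,n_2$ be the frequencies of the two factors $v$, and let $n_4$ be that of $a_2$. The symbol has modulus at most $2\langle n_4\rangle\min(|n_1|,|n_2|)$. Lemma 7(e) applies, with fourth factor $\langle D\rangle a_2\in\mathcal A$.
- **All other terms.** In $\mathcal B(a_1,v)$ and $\mathcal B(a_2,v^2)$, the symbol is absorbed by $\langle D\rangle a_j\in\mathcal A$. The terms of (21) containing $v_x$ are sums of expressions $\partial_x^{-1}(bv^jv_x)$ with $b,b_x\in\mathcal A$. In these, use $(j+1)bv^jv_x=\partial_x(bv^{j+1})-b_xv^{j+1}$. Every remaining symbol is then bounded, and Lemma 7(d) applies.

This proves the claim.

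### Step 4. Solving the equation

Let $\psi\in C_c^\infty(-2,2)$ be real and equal to $1$ on $[-1,1]$. For $T\le1$ put
$$\mathcal I_Tf=\psi(t/T)\int_0^te^{(t-t')\partial_x|D|}f(t')\,dt',$$
extended periodically in time. The standard estimate [GTV, Lemma 2.1] states that
$$\Big\|\psi(t/T)\int_0^tf\Big\|_{H^b}\lesssim T^{1-b+b'}\|f\|_{H^{b'}}\qquad(-\tfrac12<b'\le0\le b\le b'+1).$$
It is local in time, so it also holds on the circle. Applying it mode by mode gives $\|\mathcal I_Tf\|_X\lesssim T^{1/16}\|f\|_Y$.

The free solution $e^{t\partial_x|D|}w_0$ is $2\pi$-periodic in time, with $X$ norm $\|w_0\|_{H^{1/2}}$. So for small $T$ and small $(w_0,\epsilon)$, the equation
$$w=e^{t\partial_x|D|}w_0+\mathcal I_T\mathcal N(w,\epsilon)\tag{22}$$
is solved by contraction in a small ball of $X$. Take $w_0=\mathcal G_0(v_0,\vartheta_0)$. We obtain a bounded holomorphic map
$$(v_0,\vartheta_0,\epsilon)\longmapsto(v,\vartheta)\in C([-T,T];H^{1/2}\times\mathbb C).$$
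By uniqueness in (19) and (22), real data give real functions.

We now check that smooth data give smooth solutions of (17). Translate $U$, the $p_k$ and $w_0$ by $y$ in the space variable. All norms are translation invariant, so by uniqueness the translated problem has solution $w(t,x+y)$. The translated equations (19) and (22) depend smoothly on $y$, because $U$, $p_k$ and $w_0$ are smooth. By the implicit function theorem, the maps $y\mapsto w(\cdot,\cdot+y)\in X$ and $y\mapsto v(\cdot,\cdot+y)\in S$ are smooth.

Hence $v,w\in C_tH^k_x$ for every $k$. The same argument gives smooth dependence, in these spaces, on $\epsilon$ and on the parameters of any smooth family of smooth data.

It follows from (22) that $w\in C^1([-T,T];H^{1/2})$ and $Lw=\mathcal N$ on $[-T,T]$. Thus $(v,\vartheta)=\mathcal G_t^{-1}(w)$ is $C^1$ in time. Step 3 is a chain-rule identity: it says that $\mathcal G_t$ transforms the vector field of (17) into that of $Lw=\mathcal N$. Since $d\mathcal G_t$ is injective, (17) holds. So $u$ is a smooth solution of (1).

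### Step 5. Conclusion

Smooth real solutions of (1) are unique, by the usual $L^2$ energy estimate for a difference of two solutions. The function $\theta$ is then determined by $\dot\theta=\epsilon\int F_{uu}(x,u)$.

Consider the local solution maps for the pair $(U+v,\theta)$, defined on complex balls around different points of $\mathcal K\times\mathbb T$. They agree on smooth real data. By density and analytic continuation, they agree on the overlaps of the balls. By compactness, they give a single bounded holomorphic solution map near $\mathcal K\times\mathbb T$, for a uniform time $T$ and small $\epsilon$.

The set $\mathcal K\times\mathbb T$ is invariant when $\epsilon=0$. By Cauchy's estimate, the solution map is uniformly Lipschitz in the datum and in $\epsilon$ on a smaller neighbourhood. After shrinking the neighbourhood, we can therefore compose finitely many times to cover $|t|\le2\pi$, and conjugate by the holomorphic extension of $\Phi$. This defines $\varphi^t_\epsilon$ and gives property 2.

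Energy is conserved for smooth solutions, so property 1 follows by density. The function $P\circ\mathsf u=\int F(x-\theta,\Phi^{-1}(\xi,\eta))$ is bounded and holomorphic near $\mathbb K$. Finally, (3) holds for smooth real families of solutions, and on them $\Omega=\mathsf u^*\omega$. Integrating (3) gives the generator identity for such families. It extends to $\mathcal U_\alpha$ by density and analytic continuation, which is property 3.

This completes the proofs of Proposition 2 and Theorem 1. ∎
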